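\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Triangularization of a Jordan Set of Compact Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A15; Secondary 17C65, 47A10}


\begin{abstract}
We show that a set of compact quasinilpotent operators on a Banach space is
simultaneously triangularizable as soon as it is closed under the product
$AB+BA$. No linear structure is needed. We also prove a quantitative form of
this result: in infinite dimensions, the spectral radii of the iterated
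anticommutators of an irreducible precompact set of compact operators determine
its joint spectral radius up to a factor of two. For an arbitrary set of $d$
compact operators the factor is of order $d^{1/4}$. The factor two and the
order $d^{1/4}$ are both optimal.
\end{abstract}

\maketitle

\section{Introduction}

Jacobson's form of Engel's Theorem \cite[Chapter II]{jaclie} makes no use of
linear structure. It states that a set of nilpotent matrices is
triangularizable if it is weakly closed, that is, if together with each ordered
pair $A,B$ it contains a matrix $AB+\gamma(A,B)BA$, where $\gamma(A,B)$ is a
scalar. For compact quasinilpotent operators, also called Volterra operators,
triangularizability was established for semigroups by Turovski\u{\i} \cite{tur}
and for Lie algebras by Shulman and Turovski\u{\i} \cite{st}. Kennedy
\cite{ken} obtained it for Jordan algebras of quasinilpotent Schatten operators,
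and Kennedy, Shulman and Turovski\u{\i} \cite{kst} then obtained it for Jordan
algebras and Lie triple systems of Volterra operators on any Banach space.

The theorems of \cite{ken} and \cite{kst} require an entire linear space to be
quasinilpotent, while Jacobson's Theorem requires this only of a set closed
under the product. The distinction is a real one: the scalar multiples of the
$2\times2$ matrix units $E_{12}$ and $E_{21}$ are nilpotent and closed under the
Lie triple product, but they are not triangularizable. Our first main result,
Theorem \ref{main}, is that every set of Volterra operators which is closed under
$AB+BA$ is triangularizable. More generally, we extend Jacobson's Theorem to
Volterra operators when $\gamma$ is symmetric and bounded away from $-1$, and
when $\gamma$ is an arbitrary function with values in a Stolz region at $1$, for
instance in $[0,1]$. We do not settle the case of a completely arbitrary
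$\gamma$; in particular, our method does not apply to $\gamma=-1$.

Our second main result removes the hypothesis of quasinilpotence. Let $\rho(\M)$
be the joint spectral radius of a set $\M$, and let $r_{J}(\M)$ be the
exponential growth rate of the spectral radii of its iterated anticommutators. We
prove in Theorem \ref{sharp} that
\[
\rho(\M)\leq r_{J}(\M)\leq2\rho(\M)
\]
for every irreducible precompact set of compact operators on an infinite
dimensional space, and in Theorem \ref{general} that
\[
\rho(\M)\leq\max\{19,2d^{1/4}\}\,r_{J}(\M)
\]
for every set of $d$ compact operators. The constants $1$ and $2$ and the
exponent $1/4$ cannot be improved. These inequalities are Jordan counterparts of
the Berger-Wang formula \cite{bw,st}, and the last one appears to be new even for
matrices.

For Schatten operators, one can pass from a set closed under $AB+BA$ to its
linear span by taking traces of high powers. Our main tool, Lemma \ref{trace}, is
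a substitute for this step which works for all compact operators. We use it
together with the reducibility theorem of \cite{kst}.

\section{Preliminaries}

Throughout, $\X$ is a complex Banach space and $\mathcal{B}(\X)$ is the algebra
of bounded operators on $\X$. We write $\sigma(A)$ and $r(A)$ for the spectrum
and the spectral radius of $A$, and $\varphi A$ for the composition of $A$ with a
functional $\varphi$. A finite rank operator $G$ has a trace, and
$|\tr(G)|\leq\rank(G)\Vert G\Vert$.

A Jordan set is a nonempty subset $\mathcal{S}$ of $\mathcal{B}(\X)$ which
contains $\{A,B\}=AB+BA$ whenever it contains $A$ and $B$. An ideal of
$\mathcal{S}$ is a subset $\mathcal{I}$ such that $\{A,B\}\in\mathcal{I}$ for
$A\in\mathcal{S}$ and $B\in\mathcal{I}$. A Jordan algebra is a Jordan set which
is a linear space, and its ideals are required to be linear as well. A closed
Jordan algebra of compact operators contains the Riesz projections of its
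elements at nonzero eigenvalues, since these are limits of polynomials without
constant term.

Let $L(A)$ and $R(A)$ be the operators of left and right multiplication by $A$ on
$\mathcal{B}(\X)$, and put $\Theta(A)=L(A)+R(A)$ and $U(A)=L(A)R(A)$. A Jordan
algebra containing $A$ is invariant under $\Theta(A)$, and also under $U(A)$,
because
\begin{equation}
U(A)=\tfrac{1}{2}\Theta(A)^{2}-\tfrac{1}{4}\Theta(\{A,A\}). \label{quad}
\end{equation}

Let $\M$ be a nonempty bounded subset of $\mathcal{B}(\X)$. A word of length $n$
in $\M$ is a product of $n$ elements of $\M$. The Jordan monomials in $\M$ are
defined recursively: the elements of $\M$ are the monomials of degree one, and if
$S$ and $T$ are monomials of degrees $m$ and $n$, then $\{S,T\}$ is a monomial of
degree $m+n$. A monomial of degree $n$ is thus a sum of $2^{n-1}$ words of length
$n$. Letting $W$ range over the words of length $n$ and $S$ over the monomials of
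degree $n$, we put
\begin{gather*}
\rho(\M)=\lim_{n\rightarrow\infty}\sup_{W}\Vert W\Vert^{1/n},\qquad
r(\M)=\sup_{n}\sup_{W}r(W)^{1/n},\\
r_{J}(\M)=\sup_{n}\sup_{S}r(S)^{1/n}.
\end{gather*}
Each of these numbers is multiplied by $t$ when $\M$ is replaced by $t\M$, $t>0$.
The Berger-Wang formula, proved for matrices in \cite{bw} and in general in
\cite{st}, states that $\rho(\M)=r(\M)$ when $\M$ is a precompact set of compact
operators.

If $S$ is a monomial of degree $n$, then $2^{k-1}S^{k}$ is a monomial of degree
$kn$. Its spectral radius is at most $r_{J}(\M)^{kn}$, and it is a sum of
$2^{kn-1}$ words of length $kn$. Taking $k$-th roots and letting
$k\rightarrow\infty$ gives
\begin{equation}
r(S)\leq\tfrac{1}{2}r_{J}(\M)^{n}\qquad\text{and}\qquad r_{J}(\M)\leq2\rho(\M).
\label{easy}
\end{equation}

\section{Triangularization and Irreducible Quotients}

We call a set of operators reducible if its members have a common closed
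invariant subspace other than $0$ and $\X$, and irreducible otherwise. We call it
triangularizable if it leaves invariant every member of some maximal chain of
closed subspaces of $\X$. We will rely on the following extension of the results
of \cite{ken}.

\begin{theorem}
[Kennedy-Shulman-Turovski\u{\i} \cite{kst}]\label{ideal}Let $\J$ be a Jordan
algebra of compact operators on $\X$. If some nonzero ideal of $\J$ consists of
Volterra operators, then $\J$ is reducible. If $\J$ itself consists of Volterra
operators, then it is triangularizable.
\end{theorem}

If $\mathcal{V}\subset\mathcal{U}$ are closed invariant subspaces for $\M$, we
write $\bar{\M}$ for the set of operators $\bar{A}$ induced on
$\mathcal{U}/\mathcal{V}$ by the elements $A$ of $\M$. Passing to a quotient
does not increase norms or spectral radii, so $r_{J}(\bar{\M})\leq r_{J}(\M)$.

\begin{lemma}
\label{quotient}Let $\M$ be a set of compact operators, and let $W$ be a word in
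$\M$ with $r(W)>0$. Then there is a quotient on which $\bar{\M}$ is irreducible
and $r(\bar{W})=r(W)$.
\end{lemma}

\begin{proof}
Take a maximal chain of closed invariant subspaces for $\M$, and refine it to a
triangularizing chain for $W$. By Ringrose's Theorem (see \cite{rin} or
\cite[Section 7.2]{rr}), each nonzero eigenvalue of $W$ is the scalar induced by
$W$ on some one-dimensional gap of the refined chain. The original chain is closed
under intersections and closed spans, so this gap lies within one of its gaps
$\mathcal{U}/\mathcal{V}$. By maximality, $\bar{\M}$ is irreducible there. It
remains to choose an eigenvalue of modulus $r(W)$.
\end{proof}

\section{The Main Results}

A finite rank operator which is close to a quasinilpotent operator may have large
eigenvalues. The first lemma controls its trace nonetheless. The proof uses a
perturbation determinant, a standard tool for counting eigenvalues; see
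\cite{han} for the Banach space setting.

\begin{lemma}
\label{det}Let $A,G\in\mathcal{B}(\X)$ and $t>0$. Suppose that $r(A)\leq t$,
$\Vert A-G\Vert\leq t$ and $\rank(G)\leq N$. Then
\[
|\tr(G)|\leq4Nt\log(1+\Vert G\Vert/t).
\]
\end{lemma}

\begin{proof}
Put $E=A-G$, and for $|\zeta|<1/t$ put $H(\zeta)=\zeta G(1-\zeta E)^{-1}$. Since
\[
1-\zeta A=(1-H(\zeta))(1-\zeta E),
\]
the operator $1-H(\zeta)$ is invertible. It leaves the range of $G$ invariant, and
the determinant of its restriction to this range is an analytic function without
zeros. Let $h$ be the logarithm of this function with $h(0)=0$; then
$h^{\prime}(0)=-\tr(G)$. For $|\zeta|\leq1/(2t)$ we have
$\Vert H(\zeta)\Vert\leq\Vert G\Vert/t$, and so
$\operatorname{Re}h(\zeta)\leq N\log(1+\Vert G\Vert/t)$. The result follows from
the Borel-Carath\'{e}odory inequality
$|h^{\prime}(0)|\leq(2/s)\max_{|\zeta|=s}\operatorname{Re}h(\zeta)$, with
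$s=1/(2t)$.
\end{proof}

For a finite set $\F$ of compact contractions, let $\W_{n}(\F)$ be the absolutely
convex hull of the words in $\F$ of length at least $n$. These operators can be
approximated at any prescribed exponential rate by a single projection, whose rank
grows at an arbitrarily small exponential rate.

\begin{lemma}
\label{proj}Let $\F$ be a set of $d$ compact contractions, and let
$\delta,\varepsilon\in(0,1)$. There are numbers $N_{n}$ with
$N_{n}^{1/n}\rightarrow d^{\delta}$, and projections $Q_{n}$ of rank and norm at
most $N_{n}$, such that
\[
\Vert(1-Q_{n})B\Vert\leq(1+N_{n})\varepsilon^{n}\qquad\text{for all }B\in\W_{n}(\F).
\]
\end{lemma}

\begin{proof}
Put $\eta=\varepsilon^{1/\delta}$. By compactness there is a finite dimensional
subspace $\mathcal{V}\neq0$ such that, for $A\in\F$ and $x\in\X$, we can write
$Ax=v+x^{\prime}$ with $v\in\mathcal{V}$ and
$\Vert x^{\prime}\Vert\leq\eta\Vert x\Vert$. Let $\mathcal{V}_{k}$ be the span of
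$\mathcal{V}$ and its images under the words of length less than $k$. Given
$A_{1},\dots,A_{k}\in\F$, decompose $A_{k}x=v+x^{\prime}$, then decompose
$A_{k-1}x^{\prime}$, and so on. This shows that $A_{1}\cdots A_{k}x$ is within
$\eta^{k}\Vert x\Vert$ of $\mathcal{V}_{k}$. The same holds for longer words,
since $\F$ consists of contractions.

Now take $k=\lceil\delta n\rceil$, so that $k\leq n$ and
$\eta^{k}\leq\varepsilon^{n}$, and put $N_{n}=kd^{k}\dim\mathcal{V}$. Then
$\dim\mathcal{V}_{k}\leq N_{n}$, and Auerbach's Lemma provides a projection
$Q_{n}$ onto $\mathcal{V}_{k}$ of norm at most $N_{n}$. The required inequality
holds for words of length at least $n$, and hence on $\W_{n}(\F)$.
\end{proof}

\begin{lemma}
\label{trace}Let $\F$ be a finite set of compact contractions, let $K,t>0$, and
let $\mathcal{C}_{n}$ be the absolutely convex hull of
\[
\{B\in K^{n}\W_{n}(\F):r(B)\leq t^{n}\}.
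\]
Let $(G_{n})$ be a sequence of operators of bounded rank. Suppose that for all
large $n$ there is $A_{n}\in\mathcal{C}_{n}$ with
$\Vert A_{n}-G_{n}\Vert\leq t^{n}$. Then
\[
\limsup_{n\rightarrow\infty}|\tr(G_{n})|^{1/n}\leq t.
\]
\end{lemma}

\begin{proof}
Let $d$ be the cardinality of $\F$. Apply Lemma \ref{proj} with any
$\delta\in(0,1)$, and with $\varepsilon$ so small that $Kd\varepsilon<t$. For
large $n$ we then have $\Vert(1-Q_{n})B\Vert\leq t^{n}$ for all
$B\in K^{n}\W_{n}(\F)$. If in addition $r(B)\leq t^{n}$, Lemma \ref{det} gives
\[
|\tr(Q_{n}B)|\leq4N_{n}t^{n}\log(1+N_{n}K^{n}t^{-n}).
\]
Since $\tr(Q_{n}B)$ is linear in $B$, the same bound holds for
$\tr(Q_{n}A_{n})$. In the decomposition
\[
\tr(G_{n})=\tr(Q_{n}A_{n})+\tr(Q_{n}(G_{n}-A_{n}))+\tr((1-Q_{n})G_{n}),
\]
the second term has modulus at most $N_{n}^{2}t^{n}$, and the third has modulus at
most $\rank(G_{n})(2+N_{n})t^{n}$. The upper limit in question is therefore at
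most $d^{2\delta}t$, and $\delta$ was arbitrary.
\end{proof}

We can now prove the triangularization theorem. Its hypothesis holds for a Jordan
set with $C_{1}=\{A,B\}$, $C_{2}=0$ and $K=2$.

\begin{theorem}
\label{main}Let $\mathcal{S}$ be a nonempty set of Volterra operators on $\X$, and
let $K\geq1$. Suppose that for all $A,B\in\mathcal{S}$ we can write
$\{A,B\}=C_{1}+C_{2}$, where each $C_{i}$ is a scalar multiple of an element of
$\mathcal{S}$, and
\[
C_{i}=\alpha_{i}AB+\beta_{i}BA\qquad\text{with }|\alpha_{i}|+|\beta_{i}|\leq K.
\]
Then the linear span of $\mathcal{S}$ consists of Volterra operators, and
$\mathcal{S}$ is triangularizable. In particular, every Jordan set of Volterra
operators is triangularizable.
\end{theorem}

\begin{proof}
We may suppose that $\mathcal{S}$ is closed under scalar multiplication. Its
linear span is a Jordan algebra, so by Theorem \ref{ideal} it is enough to show
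that each $T$ in the span is quasinilpotent. After scaling, $T$ lies in the
absolutely convex hull of a finite set $\F\subseteq\mathcal{S}$ of contractions.

By induction on $n$, each monomial of degree $n$ in $\F$ is a sum of $2^{n-1}$
elements of $\mathcal{S}\cap K^{n-1}\W_{n}(\F)$. The operator
$2^{n-1}T^{n}=\Theta(T)^{n-1}T$ is an absolutely convex combination of such
monomials. Hence $T^{n}$ lies in the absolutely convex hull of
$\mathcal{S}\cap K^{n}\W_{n}(\F)$, and so it belongs to the set $\mathcal{C}_{n}$
of Lemma \ref{trace} for every $t>0$.

Suppose that $r(T)>0$, and put $t=r(T)/2$. Let $P$ be the Riesz projection of $T$
corresponding to the eigenvalues of modulus at least $t$, and put $G_{n}=T^{n}P$.
Then $\Vert T^{n}-G_{n}\Vert\leq t^{n}$ for large $n$. By Lemma \ref{trace}, the
series $\sum_{n\geq0}\tr(G_{n})\zeta^{n}$ converges for $|\zeta|<2/r(T)$. But near
zero its sum is
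\[
\sum_{\lambda\in\sigma(T),\ |\lambda|\geq t}\frac{m_{\lambda}}{1-\lambda\zeta},
\]
where $m_{\lambda}\geq1$ is the algebraic multiplicity of $\lambda$. This function
has a pole of modulus $1/r(T)$, which is a contradiction.
\end{proof}

\begin{corollary}
\label{weak}Let $\mathcal{S}$ be a set of Volterra operators such that
$AB+\gamma(A,B)BA\in\mathcal{S}$ for all $A,B\in\mathcal{S}$. Then $\mathcal{S}$
is triangularizable in each of the following cases.
\begin{enumerate}
\item $\gamma(A,B)=\gamma(B,A)$ for all $A,B$, and $\inf|1+\gamma(A,B)|>0$.
\item There is $c\geq1$ such that $|1-\gamma(A,B)|\leq c(1-|\gamma(A,B)|)$ for all
$A,B$.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $\gamma=\gamma(A,B)$ and $\gamma^{\prime}=\gamma(B,A)$. We apply Theorem
\ref{main} to a decomposition
\[
\{A,B\}=x(AB+\gamma BA)+y(BA+\gamma^{\prime}AB).
\]
In the first case take $x=y=1/(1+\gamma)$, and note that
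$|x|(1+|\gamma|)\leq1+2/|1+\gamma|$. In the second case
$|\gamma|,|\gamma^{\prime}|\leq1$. If $\gamma=\gamma^{\prime}=1$, take $x=1$ and
$y=0$. Otherwise $|\gamma\gamma^{\prime}|<1$, and we take
\[
x=\frac{1-\gamma^{\prime}}{1-\gamma\gamma^{\prime}},\qquad
y=\frac{1-\gamma}{1-\gamma\gamma^{\prime}}.
\]
Both $1-|\gamma|$ and $1-|\gamma^{\prime}|$ are at most
$|1-\gamma\gamma^{\prime}|$, so $|x|,|y|\leq c$, and $K=2c$ will do.
\end{proof}

\begin{corollary}
A Jordan set of compact operators is reducible if it has an ideal which consists
of Volterra operators, not all zero.
\end{corollary}

\begin{proof}
The span of the ideal consists of Volterra operators by Theorem \ref{main}, and it
is an ideal of the span of the set. Now apply Theorem \ref{ideal}.
\end{proof}

We turn to the quantitative results. The next two lemmas convert a bound on the
spectral radii of monomials into a bound on the spectral radii of multiplication
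operators.

\begin{lemma}
\label{riesz}Let $\F$ be a finite set of compact operators with $r_{J}(\F)<1$. Let
$T$ be a linear combination of monomials in $\F$, and let $P$ be the Riesz
projection of $T$ corresponding to a finite set $\Delta$ of nonzero eigenvalues.
Then $\tr(SP)$ remains bounded as $S$ ranges over the monomials in $\F$.
\end{lemma}

\begin{proof}
By the weight of a linear combination we mean the sum of the moduli of its
coefficients. Suppose that $T$ is a combination, of weight at most $a\geq1$, of
monomials of degree at most $p$. Then $T^{j}$ is a combination, of weight at most
$a^{j}$, of monomials of degree at most $pj$. Let $b\geq1$ bound the norms of the
elements of $\F$, and choose $c>1$ so that $c|\lambda|>1$ for all
$\lambda\in\Delta$. Then choose, in this order, $t,\delta,\eta\in(0,1)$ with
\[
r_{J}(\F)<t,\qquad(ac)^{\delta}r_{J}(\F)<t,\qquad2b(c\eta)^{\delta}<t.
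\]
In particular $c\eta<1$, so $\eta<|\lambda|$ for all $\lambda\in\Delta$.

Let $P^{\prime}$ be the Riesz projection of $T$ corresponding to the eigenvalues of
modulus at least $\eta$. On the finite dimensional space $P^{\prime}\X$ the
operator $T$ is invertible, and $T^{-k}P$ is a polynomial $q_{k}(T)$ of norm
$O(c^{k})$. Reducing $q_{k}$ modulo the minimal polynomial of $T$ on this space, we
may suppose that its degree is bounded and its coefficients are $O(c^{k})$. The
operator $P_{k}=T^{k}q_{k}(T)$ on $\X$ satisfies
\[
\Vert P_{k}-P\Vert=\Vert T^{k}q_{k}(T)(1-P^{\prime})\Vert=O((c\eta)^{k}).
\]

Among the finitely many monomials of degree $n$, let $S_{n}$ maximize
$|\tr(S_{n}P)|$. Put $k=\lceil\delta n\rceil$, and let
\[
A_{n}=\tfrac{1}{2}\{S_{n},P_{k}\},\qquad G_{n}=\tfrac{1}{2}\{S_{n},P\}.
\]
The ranks of the $G_{n}$ are bounded, and $\tr(G_{n})=\tr(S_{n}P)$. Since
$\Vert S_{n}\Vert\leq(2b)^{n}$, we have $\Vert A_{n}-G_{n}\Vert\leq t^{n}$ for large
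$n$. Also, for large $n$, the operator $A_{n}$ is a combination, of weight
$s_{n}=O((ac)^{\delta n})$, of monomials $S$ whose degrees lie between $n$ and
$(p+2)n$. Each of these satisfies
\[
r(s_{n}S)\leq s_{n}r_{J}(\F)^{n}\leq t^{n},\qquad
s_{n}S\in s_{n}(2b)^{(p+2)n}\W_{n}(b^{-1}\F).
\]
Thus Lemma \ref{trace} applies to $b^{-1}\F$ with a suitable $K$, and it shows
that $\tr(S_{n}P)\rightarrow0$.
\end{proof}

The use of an annihilator ideal in the following proof is adapted from Kennedy and
Radjavi \cite[Section 5]{kr}.

\begin{lemma}
\label{mult}Let $\M$ be an irreducible bounded set of compact operators with
$r_{J}(\M)<1$, and let $\J$ be the closed Jordan algebra which it generates. For
$A_{1},\dots,A_{m}\in\M$, the restriction $\Phi$ of
$\Theta(A_{1})\cdots\Theta(A_{m})$ to $\J$ satisfies $r(\Phi)\leq1$.
\end{lemma}

\begin{proof}
Let $\mathcal{G}$ be the set of finite rank operators $G\in\J$ such that, for each
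finite subset $\F$ of $\M$, the function $S\mapsto\tr(SG)$ is bounded on the
monomials in $\F$. Put
\[
\mathcal{N}=\{Z\in\J:\tr(ZG)=0\text{ for all }G\in\mathcal{G}\}.
\]
The identity $\tr(Z\{S,G\})=\tr(\{S,Z\}G)$ shows that $\mathcal{G}$ is invariant
under $\Theta(S)$ for each monomial $S$, and then that $\mathcal{N}$ is a closed
ideal of $\J$.

We claim that $\mathcal{N}=0$. Suppose that some $Z\in\mathcal{N}$ has an
eigenvalue $\lambda\neq0$, with Riesz projection $P$. Choose linear combinations
$T_{j}$ of monomials converging to $Z$, and let $P_{j}$ be the Riesz projection of
$T_{j}$ corresponding to a fixed small disc about $\lambda$. Then
$P_{j}\rightarrow P$ in norm, so the ranks eventually agree. By Lemma
\ref{riesz}, $P_{j}\in\mathcal{G}$, and hence
\[
\lambda\rank(P)=\tr(ZP)=\lim_{j}\tr(ZP_{j})=0,
\]
which is absurd. So $\mathcal{N}$ consists of Volterra operators, and the claim
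follows from Theorem \ref{ideal}.

Next we check that $\sigma(\Phi)$ is countable. By a theorem of Vala \cite{vala},
$L(B)R(C)$ is compact when $B$ and $C$ are compact. Hence
$\Theta(A_{1})\cdots\Theta(A_{m})$ is a compact perturbation of
$L(A_{1}\cdots A_{m})+R(A_{m}\cdots A_{1})$. The latter is a sum of two commuting
operators with countable spectra, so its spectrum is countable. This property is
preserved under compact perturbation and under restriction to a closed invariant
subspace.

Choose any $s>1$ such that the circle $|\zeta|=s$ misses $\sigma(\Phi)$, and let
$\Pi$ be the Riesz projection of $\Phi$ corresponding to the exterior of this
circle. Let $S$ be a monomial and $G\in\mathcal{G}$. The operators $\Phi^{n}S$ are
monomials in one finite subset of $\M$, so
\[
h(\zeta)=\sum_{n\geq0}\zeta^{-n-1}\tr((\Phi^{n}S)G)
\]
is analytic for $|\zeta|>1$. It agrees with $\tr(((\zeta-\Phi)^{-1}S)G)$ for large
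$\zeta$, and hence on the connected set $\{|\zeta|>1\}\setminus\sigma(\Phi)$.
Integrating over the circle $|\zeta|=s$ and over a large circle, we obtain
$\tr((\Pi S)G)=0$. Thus $\Pi S\in\mathcal{N}=0$. The monomials span a dense
subspace of $\J$, so $\Pi=0$ and $r(\Phi)<s$. Since $\sigma(\Phi)$ is countable,
$s$ can be taken arbitrarily close to $1$.
\end{proof}

\begin{theorem}
\label{sharp}Let $\M$ be an irreducible bounded set of compact operators on an
infinite dimensional Banach space. Then $r(\M)\leq r_{J}(\M)$. If $\M$ is
precompact, then
\[
\rho(\M)\leq r_{J}(\M)\leq2\rho(\M).
\]
\end{theorem}

\begin{proof}
The second assertion follows from the first, the Berger-Wang formula and
(\ref{easy}). If the first fails, then after scaling we have $r_{J}(\M)<1$, while
some word $W=A_{1}\cdots A_{m}$ has an eigenvalue $\lambda$ with $|\lambda|>1$.
Choose nonzero $x\in\X$ and $\varphi\in\X^{\ast}$ with $Wx=\lambda x$ and
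$\varphi W=\lambda\varphi$. Let $\J$ be the closed Jordan algebra generated by
$\M$. By Theorem \ref{ideal}, $\J$ has an element which is not quasinilpotent, and
so it contains a nonzero finite rank idempotent $P$.

Consider the linear spaces
\begin{align*}
\mathcal{Y}&=\{y\in\X:\text{the map }Z\mapsto Zy\text{ is compact on }\J\},\\
\mathcal{Y}^{\prime}&=\{\psi\in\X^{\ast}:\text{the map }Z\mapsto\psi Z
\text{ is compact on }\J\}.
\end{align*}
With $\Phi$ as in Lemma \ref{mult}, $\Phi Z$ is the sum of $WZ$ and of terms $BZC$
in which $C$ is compact. Hence the map $Z\mapsto\varphi(\Phi Z-\lambda Z)$ is
compact. By Lemma \ref{mult}, $\Phi-\lambda$ is invertible on $\J$, so
$\varphi\in\mathcal{Y}^{\prime}$. Similarly, $\Theta(A_{m})\cdots\Theta(A_{1})Z$
is the sum of $ZW$ and of terms $BZC$ in which $B$ is compact, and it follows that
$x\in\mathcal{Y}$.

For $A\in\J$, the identities
\[
Z(Ay)=\{A,Z\}y-A(Zy),\qquad(\psi A)Z=\psi\{A,Z\}-(\psi Z)A
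\]
show that $A\mathcal{Y}\subseteq\mathcal{Y}$ and
$\mathcal{Y}^{\prime}A\subseteq\mathcal{Y}^{\prime}$. Since $\mathcal{Y}$ is closed
and nonzero, $\mathcal{Y}=\X$, and so $Z\mapsto ZP$ is compact on $\J$. Now let $B$
range over the unital algebra generated by $\J$. The common kernel of the
functionals $\varphi B$ is a proper closed invariant subspace, so it is zero. The
functionals $\varphi BP$ therefore span the finite dimensional space $\X^{\ast}P$.
They belong to $\mathcal{Y}^{\prime}$, so $Z\mapsto PZ$ is also compact on $\J$.

It follows that the map
\[
\Omega(Z)=ZP+PZ-PZP=Z-(1-P)Z(1-P)
\]
is compact on $\J$. It is idempotent, and it maps $\J$ into itself by (\ref{quad}),
so it has finite rank. Since $ZP=\Omega(Z)P$, the space
\[
\mathcal{U}=\operatorname{span}\{Zy:Z\in\J,\ y\in P\X\}
\]
is finite dimensional. It contains $P\X$, and hence the range of each $\Omega(Z)$.
For $A,Z\in\J$ and $y\in P\X$,
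\[
AZy=A\Omega(Z)y=\{A,\Omega(Z)\}y-\Omega(Z)Ay\in\mathcal{U}.
\]
Thus $\mathcal{U}$ is a nonzero finite dimensional invariant subspace for $\M$,
contrary to hypothesis.
\end{proof}

To treat reducible sets, we need the irreducible Jordan algebras of matrices. A
nonzero algebra $\J$ of this kind has no nonzero nil ideal by Theorem \ref{ideal},
so it is a direct sum of simple unital ideals. The unit of a summand is an
idempotent which commutes with $\J$, and so it equals $1$. Hence $\J$ is simple
and contains $1$, and the classification of simple special Jordan algebras and
their associative representations applies.

\begin{theorem}
[see \cite{jj,jacjor}]\label{class}Let $\J$ be a nonzero irreducible Jordan
algebra of complex $N\times N$ matrices. Then one of the following holds.
\begin{enumerate}
\item $\J$ consists of all $N\times N$ matrices.
\item $\J=\{Z:ZH\text{ is symmetric}\}$, where $H$ is invertible and symmetric.
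\item $\J=\{Z:ZH\text{ is skew-symmetric}\}$, where $H$ is invertible and
skew-symmetric, and $N\geq4$.
\item $\J=\mathbb{C}1\oplus\mathcal{V}$, where $\mathcal{V}$ is a linear space of
matrices whose squares are scalar.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{general}Let $\M$ be a set of $d$ compact operators on a Banach space of any
dimension. Then
\[
\rho(\M)\leq\max\{19,2d^{1/4}\}\,r_{J}(\M).
\]
\end{theorem}

\begin{proof}
By homogeneity and the Berger-Wang formula, it is enough to suppose that
$r_{J}(\M)<1$ and to bound $r(W)^{1/m}$ for a word $W$ of length $m$ with
$r(W)>0$. By Lemma \ref{quotient} we may suppose that $\M$ is irreducible, and by
Theorem \ref{sharp} that it acts on $\mathbb{C}^{N}$. Let $\J$ be the Jordan
algebra generated by $\M$. By (\ref{easy}), every monomial has spectral radius at
most $1/2$.

Suppose first that $\J$ is as in case (4) of Theorem \ref{class}. Write the
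elements of $\M$ as $\alpha_{i}+V_{i}$, with $V_{i}\in\mathcal{V}$ and
$\{V_{i},V_{j}\}=2\beta_{ij}$. The spectrum of each $V\in\mathcal{V}$ is symmetric
about zero, so $|\alpha|\leq r(\alpha+V)$. Applying this to the monomials of
degrees one and two gives $|\alpha_{i}|\leq1/2$ and
$|2\alpha_{i}\alpha_{j}+2\beta_{ij}|\leq1/2$, whence $|\beta_{ij}|\leq1/2$. Let
$C_{1},\dots,C_{d}$ be the creation operators on the exterior algebra of the
Hilbert space $\mathbb{C}^{d}$, and put
\begin{equation}
\tilde{V}_{i}=d^{1/4}C_{i}+d^{-1/4}\sum_{j}\beta_{ij}C_{j}^{\ast}. \label{fock}
\end{equation}
Then $\{\tilde{V}_{i},\tilde{V}_{j}\}=2\beta_{ij}$. The sum over $j$ has norm
$(\sum_{j}|\beta_{ij}|^{2})^{1/2}\leq d^{1/2}/2$, so
$\Vert\alpha_{i}+\tilde{V}_{i}\Vert\leq2d^{1/4}$. The $\tilde{V}_{i}$ give a
faithful representation of the Clifford algebra of the form $(\beta_{ij})$, because
the products $\tilde{V}_{i_{1}}\cdots\tilde{V}_{i_{k}}$ with $i_{1}<\dots<i_{k}$
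send the vacuum to linearly independent vectors. Hence $\sigma(W)$ is contained in
the spectrum of the corresponding word in the $\alpha_{i}+\tilde{V}_{i}$, and
$r(W)\leq(2d^{1/4})^{m}$.

In the other three cases, the form $\tr(ZZ^{\prime})$ is nondegenerate on $\J$. For
monomials $S$ and $S^{\prime}$ we have
$|\tr(SS^{\prime})|=\frac{1}{2}|\tr\{S,S^{\prime}\}|\leq N/4$. Since the monomials
span $\J$, they form a bounded set. Their closed absolutely convex hull is thus the
unit ball of a norm on $\J$, in which $\Theta(S)$ is a contraction for every
monomial $S$. By (\ref{quad}), for $A\in\M$ and $|\zeta|=1$, the operator
\[
U(\zeta+A)=\zeta^{2}+\zeta\Theta(A)+U(A)
\]
has norm at most $11/4$ on $\J$.

Write $W=A_{1}\cdots A_{m}$, and put
\[
B=(\zeta+A_{1})\cdots(\zeta+A_{m}),\qquad
B^{\prime}=(\zeta+A_{m})\cdots(\zeta+A_{1}).
\]
Since $r(B)$ is a subharmonic function of $\zeta$ \cite{ves}, we can choose
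$|\zeta|=1$ so that $r(B)\geq r(W)$. The map $Z\mapsto BZB^{\prime}$ has spectral
radius at most $(11/4)^{m}$ on $\J$. Also
$|\det B|=|\det B^{\prime}|\geq2^{-mN}$, because $r(A_{i})\leq1/2$. Let
$\lambda_{1},\dots,\lambda_{N}$ be the eigenvalues of $B$ in order of decreasing
modulus.

In case (1), the map has spectral radius
$r(B)r(B^{\prime})\geq2^{-m}|\lambda_{1}|$, so $|\lambda_{1}|\leq(11/2)^{m}$. In
cases (2) and (3) we have $ZH=HZ^{\mathsf{T}}$ for all $Z\in\J$, and hence
$B^{\prime}H=HB^{\mathsf{T}}$. The substitution $Y=ZH$ therefore turns the map into
$Y\mapsto BYB^{\mathsf{T}}$, acting on the symmetric or the skew-symmetric matrices
respectively. In case (2) it has the eigenvalue $\lambda_{1}^{2}$, so
$|\lambda_{1}|\leq(11/4)^{m/2}$. In case (3) it has the eigenvalue
$\lambda_{1}\lambda_{2}$, so
\[
2^{-mN}\leq|\lambda_{1}||\lambda_{2}|^{N-1}\leq|\lambda_{1}|^{2-N}(11/4)^{m(N-1)}.
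\]
Since $N\geq4$, this gives $|\lambda_{1}|^{1/m}\leq4(11/4)^{3/2}<19$. In all three
cases, $r(W)\leq|\lambda_{1}|\leq19^{m}$.
\end{proof}

\section{Sharpness of the Constants}

We have made no attempt to optimize the number $19$. The following examples show
that the constants in Theorem \ref{sharp} and the exponent in Theorem
\ref{general} are the best possible.

\begin{example}
Let $E_{ij}$ be the matrix units on $\ell^{2}$. For $m\geq2$, put
\[
\M=\{E_{12},E_{23},\dots,E_{m-1,m},E_{m1}\}\cup\{2^{-j}E_{1j},\,2^{-j}E_{j1}:j>m\}.
\]
This set is precompact and irreducible, and $\rho(\M)=1$. We claim that
$r_{J}(\M)\leq2^{1/m}$.

Regard $E_{ij}$ as an edge from $i$ to $j$, and ignore the factors $2^{-j}$ for the
moment. Every nonzero monomial is then of one of two kinds.
\begin{enumerate}
\item It equals $2^{k}E_{ij}$ with $i\neq j$, and its letters can be arranged into
a walk from $i$ to $j$ and $\ell$ nonempty closed walks, where $k\leq\ell$.
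\item It equals $2^{k}D$ with $D$ a diagonal projection, and its letters can be
arranged into $\ell$ nonempty closed walks, where $k\leq\ell-1$.
\end{enumerate}
This follows by induction on the degree. Indeed, a nonzero anticommutator of two
off-diagonal units either joins two open walks into an open walk, or equals
$E_{ii}+E_{jj}$ and creates a closed walk. Moreover $\{D,E_{ij}\}$ is $0$, $E_{ij}$
or $2E_{ij}$, and $\{D,D^{\prime}\}=2DD^{\prime}$.

Each closed walk either has length at least $m$, or uses an edge whose factor is at
most $1/2$. Restoring the factors, we see that a monomial of degree $n$ has norm at
most $2^{n/m}$, which proves the claim. So the constant $1$ in Theorem \ref{sharp}
cannot be increased. If we adjoin $E_{11}$ to $\M$, then $\rho(\M)$ is unchanged
and $r_{J}(\M)=2$ by (\ref{easy}), so the constant $2$ is attained.
\end{example}

\begin{example}
Let $d=2p$, let $(\beta_{ij})$ be a symmetric $d\times d$ matrix with entries
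$\pm1$, and let $\M$ consist of matrices $V_{1},\dots,V_{d}$ with
$\{V_{i},V_{j}\}=2\beta_{ij}$, such as those given by (\ref{fock}). A monomial of
degree $n$ is $\pm2^{n-1}$ or $\pm2^{n-1}V_{i}$, so $r_{J}(\M)=2$.

Let $\tau$ be the normalized trace. Moving $V_{1}$ past the other factors gives
\[
\tau(V_{1}\cdots V_{d})=\sum_{j=2}^{d}(-1)^{j}\beta_{1j}\,
\tau(V_{2}\cdots V_{j-1}V_{j+1}\cdots V_{d}).
\]
Hence $\tau(V_{1}\cdots V_{d})$ is a Pfaffian, with one term $\pm\prod\beta_{ij}$
for each partition of $\{1,\dots,d\}$ into pairs. Its mean square over all choices
of the signs $\beta_{ij}$ is the number of such partitions, which is
$1\cdot3\cdots(2p-1)\geq p!\geq(p/e)^{p}$. For some choice of signs we therefore
have
\[
\rho(\M)\geq|\tau(V_{1}\cdots V_{d})|^{1/d}\geq(d/2e)^{1/4}
=\tfrac{1}{2}(d/2e)^{1/4}\,r_{J}(\M).
\]
So the order $d^{1/4}$ in Theorem \ref{general} cannot be lowered. In view of Lemma
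\ref{quotient}, this also shows that Theorem \ref{sharp} fails in finite
dimensions.
\end{example}

\end{document}
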